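\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\title{Noncommutative gauge theory and renormalisable soft interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the renormalisability of the noncommutative $U(1)$ gauge model of Blaschke, Rofner,
Sedmik and Wohlgenannt, including the non-local cubic vertex in its ``soft breaking'' part. The
model is not renormalisable: at one loop this vertex generates a UV divergence, and also an IR
singularity, with no counterpart in the action. We then classify the cubic soft interactions of
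this type. A linear family of them is renormalisable to all orders if and only if it is closed
under taking the trace part of its kernels. In particular, one additional term repairs the model.
We compute the one-loop $\beta$-functions of the repaired action.
\end{abstract}

\section{Introduction}

Field theories on noncommutative spaces arise in attempts to combine quantum mechanics with
gravity \cite{DFR} and as low energy limits of string theory \cite{SW}. Their perturbation theory
mixes short and long distances, and for gauge fields it has remained unclear which actions can be
renormalised. In this note we answer that question for the non-local cubic interactions which were
introduced to cope with the mixing.

We work on 4D Euclidean space with the Moyal product,
\begin{equation}
f\star h\,(x)=\re^{\frac{\ri}{2}\epsilon\,\theta_{\mu\nu}\partial^x_\mu\partial^y_\nu}
f(x)h(y)\Big|_{y=x}\,,\qquad \epsilon>0\,.
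\end{equation}
As in \cite{BRSW}, the antisymmetric matrix $\theta$ has $\theta_{12}=\theta_{34}=1$ and no other
independent entries. We write $\tilde k_\mu=\theta_{\mu\nu}k_\nu$, so that $\tilde k^2=k^2$, and
$k^4=(k^2)^2$.

Our starting point is the model of Blaschke, Rofner, Sedmik and Wohlgenannt (BRSW) \cite{BRSW}, in
the form reviewed in \cite{W}. That review concludes that the one-loop UV and IR divergences can
be absorbed in an action containing a non-local cubic term, and it asks for a proof or disproof of
renormalisability. We give a disproof. We also determine which cubic terms of the same type can be
used in its place, and prove that these are renormalisable to all orders.

Section~\ref{sec:model} recalls the model and states the result. The negative statements follow
from the one-loop calculations of Section~\ref{sec:oneloop}. The all-order proof and the
$\beta$-functions are given in Section~\ref{sec:all}, and Section~\ref{sec:end} contains some
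concluding remarks.

\section{UV/IR mixing and soft breaking}\label{sec:model}

Moyal phases regularise non-planar graphs, but the divergences return as singularities at small
external momenta \cite{MRS}. Repeated insertions of such graphs are not integrable. For scalar
fields this is cured by an oscillator potential \cite{GW} or by a $1/p^2$ term which damps the
propagator in the IR \cite{GMRT}. In $U(1)$ gauge theory the one-loop singularities are
$\tilde p_\mu\tilde p_\nu/p^4$ in the two-point function and
$\tilde p_\mu\tilde p_\nu\tilde p_\rho/p^4$ in the three-point function \cite{Hay,MST}.

\subsection{The BRSW model}

The BRSW model adds terms of both forms to the Landau gauge action, as a soft breaking in the
spirit of Gribov and Zwanziger \cite{Zw}. With the auxiliary fields integrated out and the sources
at their physical values, the action is
\begin{align}
S&=\int d^4x\,\Big(\tfrac14F_{\mu\nu}\star F_{\mu\nu}+s(\bar c\,\partial_\mu A_\mu)\Big)
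+\frac12\int\!\frac{d^4k}{(2\pi)^4}\,A_\mu(-k)K_{\mu\nu}(k)A_\nu(k)+S_3\,,\label{action}\\
K_{\mu\nu}&=\frac{a}{k^2}P_{\mu\nu}+\kappa\,\frac{\tilde k_\mu\tilde k_\nu}{k^4}\,,\qquad
P_{\mu\nu}=\delta_{\mu\nu}-\frac{k_\mu k_\nu}{k^2}\,,\label{K}\\
S_3&=g\gamma'^2\int d^4x\,\{A_\mu\stackrel{\star}{,}A_\nu\}\,
\frac{\tilde\partial_\mu\tilde\partial_\nu\tilde\partial_\rho}{\square^2}A_\rho\,.\label{S3}
\end{align}
Here $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-\ri g[A_\mu\stackrel{\star}{,}A_\nu]$, and
$s$ is the BRST operator. In the notation of \cite{BRSW}, $a=\gamma^4$ and $\kappa=\bar\sigma^4$.
We assume $a>0$ and $a+\kappa>0$.

The term $S_3$ is also part of the action in the later papers \cite{BlN,BGHSW,BGW}. In \cite{BlN}
it is argued that it is negligible at large momenta and therefore does not affect the one-loop
divergences. This is true when the non-local factor acts on a loop line. It fails when that factor
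acts on an external leg. The review \cite{Bl16} lists the renormalisation of a gauge model on Moyal
space as an open problem, and we know of no later published solution.

\subsection{Soft cubic interactions}

By a \emph{kernel} we mean a real tensor $m_{\mu\nu\rho}(k)$ built from $k$, $\delta$, $\theta$ and
powers of $1/k^2$, which is homogeneous of degree $-1$, symmetric in $\mu\nu$ and transversal in
$\rho$. Its coefficients have mass dimension two. We put $m(0)=0$, so that constant fields are
annihilated. We replace \eqref{S3} by
\begin{equation}\label{S3m}
S_3=\int d^4x\,M_{\mu\nu}\star A_\mu\star A_\nu\,,\qquad
M_{\mu\nu}(k)=\ri\,m_{\mu\nu\rho}(k)A_\rho(k)\,.
\end{equation}
The BRSW term has $m=-2g\gamma'^2\,\tilde k_\mu\tilde k_\nu\tilde k_\rho/k^4$.

In $D$ dimensions we split $m=m^{(1)}+m^{(2)}$ into a traceless part and the trace part
$m^{(2)}_{\mu\nu\rho}=\delta_{\mu\nu}m_{\sigma\sigma\rho}/D$. Up to a factor, the only transversal
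vector of degree $-1$ is $\tilde k_\rho/k^2$. Hence $m^{(2)}$ is always a multiple of
\begin{equation}
m^*_{\mu\nu\rho}=\delta_{\mu\nu}\,\tilde k_\rho/k^2\,.
\end{equation}
Similarly, $(m\cdot m)_{\rho\sigma}=m_{\mu\nu\rho}m_{\mu\nu\sigma}$ is symmetric, transversal and
of degree $-2$, so it has the form \eqref{K}.

We use dimensional regularisation, defined in Section~\ref{sec:rules}. By \emph{correlation
functions} we mean the connected functions of $A_\mu$, $\partial_\mu c$ and $\partial_\mu\bar c$ at
arbitrary points, each field being smeared with a heat kernel $\re^{R^2\square}$ of arbitrary width
$R>0$. They involve integrations over all external momenta, including the exceptional ones.

A linear space $\cV$ of kernels is called \emph{renormalisable} if, for every $m\in\cV$, all
correlation functions can be made finite at $D=4$, to all orders in $g$ and $m$, by rescaling the
fields and choosing bare parameters $g_0$, $K_0$ of the form \eqref{K}, and $m_0\in\cV$.

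\begin{theorem}
\begin{enumerate}
\item[(a)] For every $K$ and every kernel $m$, all correlation functions are finite to all orders
when computed from \eqref{action}, \eqref{S3m} with the bare quantities
\begin{equation}\label{bare}
\begin{gathered}
A_0=Z_A^{1/2}A\,,\qquad (c_0,\bar c_0)=Z_c^{1/2}(c,\bar c)\,,\qquad g_0=\mu^{2-D/2}Z_g\,g\,,\\
m_0=\mu^{2-D/2}Z_A^{-3/2}\big(Z_1m^{(1)}+Z_2m^{(2)}\big)\,,\\
K_0=Z_A^{-1}\big(K+z_1\,m^{(1)}\!\cdot m^{(1)}+z_2\,m^{(2)}\!\cdot m^{(2)}\big)\,.
\end{gathered}
\end{equation}
The $Z$'s and $z$'s are power series in $g^2$ which do not depend on $\epsilon$, $K$ or $m$. The
constants $Z_A,Z_c,Z_g$ are those of minimally subtracted planar Yang--Mills theory in the Landau
gauge, at 't~Hooft coupling $2g^2$.
\item[(b)] A linear space of kernels is renormalisable if and only if it consists of traceless
kernels or contains $m^*$. Otherwise renormalisability fails at one loop. In particular, the BRSW
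model is not renormalisable for $\gamma'\neq0$.
\item[(c)] For every $m\neq0$ the one-loop two-point function has a singularity $\ln(p^2)/p^2$ at
$p\to0$, which no choice of $K$ absorbs.
\end{enumerate}
\end{theorem}

The field $M_{\mu\nu}$ acts as a source for $A_\mu A_\nu$. In commutative Yang--Mills theory, the
trace and traceless parts of the colour singlet version of this operator are known to renormalise
separately \cite{DGVVV}. The same mechanism underlies part (b). Here, however, the source is itself
a singular function of the quantum field, and it enters graphs of every topology.

\section{One-loop calculations}\label{sec:oneloop}

The gauge field propagator of \eqref{action} is
\begin{equation}\label{prop}
G_{\mu\nu}(k)=\frac{k^2\delta_{\mu\nu}-k_\mu k_\nu-\tilde k_\mu\tilde k_\nu}{k^4+a}
+\frac{\tilde k_\mu\tilde k_\nu}{k^4+a+\kappa}\,.
\end{equation}
At large $k$ it equals $P_{\mu\nu}/k^2+O(k^{-6})$. We abbreviate the pole of
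$\int\frac{d^Dk}{(2\pi)^D}k^{-4}$ at large $k$ by
\begin{equation}
I=\frac1{8\pi^2(4-D)}\,.
\end{equation}

\subsection{UV divergences}

At generic momenta only planar one-loop graphs diverge. Up to an overall Moyal phase they are the
colour ordered graphs of a commutative $U(N)$ theory \cite{Filk}. A kernel on a loop line costs two
powers of the loop momentum relative to the Yang--Mills vertex, so such three-point graphs
converge. If all kernels sit on external legs, the graphs with legs $MAA$ and $MM$ diverge
logarithmically. Their poles can be computed with constant matrices $A_\mu$ and $M_{\mu\nu}$.

Denote left and right multiplication by $L$ and $R$, and put
$\mathcal A_\mu=g(A^L_\mu-A^R_\mu)$. The second variation of
$\tr(\frac14F^2+M_{\mu\nu}A_\mu A_\nu)$, restricted to transversal fluctuations of momentum $k$, is
\begin{equation}
P\,\Big[(k-\mathcal A)^2\delta_{\mu\nu}-2\mathcal A_\nu\mathcal A_\mu+\mathcal A_\mu\mathcal A_\nu
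+M^L_{\mu\nu}+M^R_{\mu\nu}\Big]\,P\,.
\end{equation}
The ghost loop does not involve $M$. In $\frac12\operatorname{Tr}\ln$ of this operator the planar
terms are those containing only $L$ or only $R$, and these two contributions are equal. With
$n=k/|k|$, and $\langle\cdot\rangle$ the average over $n$, the coefficient of $N$ is
\begin{equation}\label{trln}
g^2I\,\tr\Big\langle (PMP)_{\mu\nu}\big[4(nA)^2\delta_{\mu\nu}-A^2\delta_{\mu\nu}
+A_\mu A_\nu\big]\Big\rangle-\frac I2\tr\big\langle (PMP)_{\mu\nu}M_{\mu\nu}\big\rangle\,.
\end{equation}
We use $\langle n_\mu n_\nu\rangle=\frac14\delta_{\mu\nu}$ and
$\langle n_\mu n_\nu n_\rho n_\sigma\rangle=\frac1{24}(\delta_{\mu\nu}\delta_{\rho\sigma}
+\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho})$, which give
\begin{equation}\label{PMP}
\langle PMP\rangle_{\mu\nu}=\tfrac7{12}M_{\mu\nu}+\tfrac1{24}\delta_{\mu\nu}M_{\rho\rho}\,.
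\end{equation}
Let $X=\tr M_{\mu\nu}A_\mu A_\nu$ and $Y=\tr M_{\mu\mu}A_\nu A_\nu$. The three terms in the square
bracket of \eqref{trln} contribute
\[
\big(\tfrac56Y-\tfrac13X\big)-\tfrac34Y+\big(\tfrac7{12}X+\tfrac1{24}Y\big)
=\tfrac14X+\tfrac18Y\,.
\]
On Moyal space we therefore obtain the divergence
\begin{equation}\label{div}
I\int d^4x\,\Big[\frac{g^2}4M_{\mu\nu}\star A_\mu\star A_\nu
+\frac{g^2}8M_{\mu\mu}\star A_\nu\star A_\nu
-\frac7{24}M_{\mu\nu}M_{\mu\nu}-\frac1{48}M_{\mu\mu}M_{\nu\nu}\Big]\,.
\end{equation}
In the notation of \eqref{bare} this means
\begin{equation}\label{Z1}
Z_1=1-\tfrac14g^2I\,,\qquad Z_2=1-\tfrac34g^2I\,,\qquad z_1=\tfrac7{12}I\,,\qquad
z_2=\tfrac34I\,.
\end{equation}
As a check, take a colour singlet source proportional to $\delta_{\mu\nu}$. The mixed $LR$ terms
then double the coefficient $\frac34$. Together with $Z_A$ this reproduces the known one-loop
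coefficient $\frac{13}6+\frac34=\frac{35}{12}$ of the anomalous dimension of $A^2$ \cite{DVS}.

\subsection{Failure of renormalisability}\label{sec:fail}

A kernel is determined by its three-point vertex on transversal fields, even modulo the Yang--Mills
vertex. Indeed, let $p_1\to0$ with $p_2\neq0$ fixed, and let $e_1,e_2,e_3$ be the polarisations.
The only singular term is proportional to $m_{\mu\nu\rho}(p_1)e_{2\mu}e_{3\nu}e_{1\rho}$. Any two
vectors $e_2,e_3$ are orthogonal to some $p_2\ne0$, so this term determines $m$.

The cubic part of \eqref{div} is the vertex of the kernel
$g^2I(\frac14m^{(1)}+\frac34m^{(2)})$. The propagator is invertible on transversal fields and the
smearing is injective. Hence finiteness of the two- and three-point correlation functions requires
that this pole be cancelled by a cubic counter term. Such a term is available in $\cV$ only if
$m^{(2)}\in\cV$. This must hold for all $m\in\cV$, which proves the necessity in part (b).

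For the BRSW model the divergence which cannot be absorbed is
\begin{equation}\label{new}
\frac{g^3\gamma'^2}{32\pi^2(4-D)}\int d^4x\;\varphi\star A_\mu\star A_\mu\,,\qquad
\varphi=\frac{\tilde\partial_\rho A_\rho}{\square}\,.
\end{equation}
It can be seen in a single amplitude. Take all momenta along the first axis, $e_1$ along the
second, and $e_2=e_3$ along the third. Every tree level three-point vertex of the BRSW action then
vanishes, whereas \eqref{new} gives a non-zero multiple of $1/|p_1|$.

It does not help to count $\gamma'^2$ as a quantity of order $g^2$, as one would for a pure counter
term. By part (a), the graphs without $S_3$ are finite after the Yang--Mills subtractions. Thus
\eqref{new} is then an uncancelled pole at order $g^5$.

\subsection{IR singularities}

The graph with two external $M$-legs contributes to the two-point vertex function the term
\begin{equation}
-m_{\mu\nu\rho}(p)\,m_{\mu'\nu'\sigma}(p)\int\!\frac{d^4k}{(2\pi)^4}\,
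\big(1+\cos\epsilon k\tilde p\big)\,G_{\mu\mu'}(k)\,G_{\nu\nu'}(k+p)\,.
\end{equation}
After subtraction, the planar integral is bounded as $p\to0$. In the non-planar integral we cut
smoothly at $|k|\sim1/(\epsilon|p|)$. Above the cut, integration by parts gives $O(1)$. Below it,
the cosine may be replaced by $1$ and $G$ by its UV form for $|k|>1$, again with error $O(1)$. The
radial integral gives $(16\pi^2)^{-1}\ln(1/p^2)$, and the angular average is \eqref{PMP}.

Every other one-loop graph has $j=0$ or $1$ external kernels, and an integrand of degree at most
$-2-j$ at large $k$. The same splitting bounds its subtracted integral by $O(|p|^{j-2})$, so the
graph is $O(p^{-2})$. Altogether,
\begin{equation}\label{logpole}
\Gamma^{\text{1-loop}}_{\rho\sigma}(p)=-\frac{\ln(1/p^2)}{16\pi^2}
\Big[\tfrac7{12}(m\cdot m)_{\rho\sigma}+\tfrac1{24}m_{\mu\mu\rho}m_{\nu\nu\sigma}\Big](p)
+O(p^{-2})\,.
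\end{equation}
The bracket is a sum of positive semidefinite matrices and vanishes only for $m=0$. This proves
part (c). For the BRSW kernel it equals $\frac52g^2\gamma'^4\,\tilde p_\rho\tilde p_\sigma/p^4$.

So no action of our class absorbs all power-like IR singularities at one loop. For $m=0$ the linear
singularity of the three-point function remains, and for $m\ne0$ the singularity \eqref{logpole}
does. The next section shows that they do not have to be absorbed.

\section{Renormalisation to all orders}\label{sec:all}

We now prove part (a). Sufficiency in part (b) then follows by choosing a basis of $\cV$ which
consists of traceless kernels and possibly $m^*$, and keeping the former traceless for $D\neq4$.

The ribbon graph topology is that of \cite{Filk,CR}. Dimensional renormalisation on Moyal space was
carried out for the oscillator model in \cite{GT}. We borrow the expansion in running vertices from
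multiscale analysis \cite{Riv}, and the parametrisation of Taylor remainders from \cite{dCR}. Below,
$C$ and $c$ denote positive constants which may depend on the graph and the parameters, but not on
the Schwinger parameters. We use units in which the smearing width is $R=1$.

\subsection{Feynman rules and power counting}\label{sec:rules}

\paragraph{Lines and vertices.}
Every ordering of the fields at a vertex is treated separately, so the graphs are ribbon graphs.
The ends of a line have type $A$, $M$ or $c$, the last standing for ghost and antighost. The
propagator \eqref{prop} can be written as $k_\alpha k_\beta H_{\alpha\mu,\beta\nu}$, where $H$ is
antisymmetric in each index pair and depends on $k$ only through the two denominators. Thus each
$A$-end carries an \emph{explicit factor} of its momentum, which we attach to the vertex. At an
$M$-end this factor combines with $m$ to a function of degree zero. What remains of a gauge line is
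a sum of terms
\begin{equation}\label{line}
\frac{\pi_{2r}(k)}{(k^2)^r(k^4+b)}\,,\qquad b\in\{a,\,a+\kappa\}\,,
\end{equation}
with $\pi_{2r}$ a homogeneous polynomial of degree $2r\ge0$.

By the antisymmetry of $H$, the ghost vertex together with its explicit factor is linear in
$k_1\wedge k_2=k_2\wedge k_3=k_3\wedge k_1$. The momentum of any one of its legs can therefore be
factored out, as observed by Taylor \cite{Tay}. For a ghost leg we also call this an explicit
factor.

We write the scalar part of \eqref{line} as $\int f(\alpha)\,\re^{-\alpha k^2}d\alpha/\alpha$. Then
$f$ is $\alpha^{r+2}$ times an entire function of $b\alpha^2$. By partial fractions, $f/\alpha$ is
a polynomial of degree less than $r$ plus a combination of $\re^{\pm\ri\sqrt b\,\alpha}$. Beyond
$\alpha=1$ we turn the contours of these two exponentials by $\pm\pi/4$, so that they decay. From
now on $\alpha$ denotes the real part of the Schwinger parameter. The imaginary part is at most
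$\alpha$ in modulus and vanishes for $\alpha\le1$. We have
\begin{equation}\label{weights}
|f|\le C\alpha^{r+2}\quad(\alpha\le1)\,,\qquad |f|\le C\alpha^{r}\quad(\alpha\ge1)\,.
\end{equation}
For a ghost line, $f=\alpha$ and we set $r=0$.

We join the external lines at one more vertex $\infty$. It carries the explicit factors of the
external fields and $\re^{\ri\sum p_jx_j}$, but no Moyal phase. The smearing shifts the parameters
of these lines to $\alpha\geq1$. Call the resulting graph $G$. A bridge of $G$ would carry zero
momentum, where \eqref{prop} and $m$ vanish. So we may assume that $G$ has no bridge.

\paragraph{Regularisation.}
For even $D$ we take $\theta$ block diagonal and use it to identify $\mathbb R^D$ with
$\mathbb C^{D/2}$. In terms of loop momenta $q_i$, which include the external momenta, the Moyal
phase is $\exp(-\sum\Omega_{ij}\bar q_iq_j)$. Here $\Omega$ is a real antisymmetric form on the
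cycles of $G$. At fixed $\alpha$ the integral over the $q_i$ is Gaussian. It equals a determinant
to the power $-D/2$ times an expression polynomial in $D$, and this defines it for complex $D$. The
branch is fixed because all eigenvalues have positive real part. Algebraic identities valid for all
even $D$ continue to hold.

With a cutoff $\alpha\le\Lambda$, the $\alpha$-integrals converge for $\operatorname{Re}D<2$. We
continue them to a neighbourhood of $D=4$ and then let $\Lambda\to\infty$. The estimates below
justify each of these steps.

\paragraph{Subgraphs.}
A \emph{subgraph} $H$ is a non-empty connected set of lines which has no bridge and does not touch
$\infty$. Its legs are the other line ends at its vertices. If $E_A,E_c,E_M$ are the numbers of
legs of each type, we put
\begin{equation}\label{omega}
\omega(H)=4-E_A-2E_c-2E_M\,.
\end{equation}
This bounds the superficial degree of divergence once the explicit factors of the legs are taken
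out. A subgraph has at least two legs, so $\omega\le2$. The same formula defines $\omega_v$ for a
vertex $v\neq\infty$. For the ghost vertex, $\omega_v=-1$.

If one of two cycles avoids $\infty$, then $\Omega$ is $\pm\epsilon/2$ times their intersection
number \cite{Filk,CR}. This has two standard consequences.
\begin{itemize}
\item[(T1)] On the cycles of $H$, the rank of $\Omega$ is twice the genus of $H$.
\item[(T2)] If the cycle $z$ runs around a boundary of $H$, then $\Omega(z,\cdot)$ is
$\pm\epsilon/2$ times the total momentum of the legs on this boundary.
\end{itemize}
We call $H$ \emph{flat} if its cycles lie in the kernel of $\Omega$. Equivalently, $H$ has genus
zero and the momentum through each boundary vanishes identically. The amplitude of a flat subgraph
is its commutative amplitude times one Moyal vertex phase for each boundary. Subgraphs of a flat
subgraph are flat.

We call $H$ \emph{divergent} if it is flat and $\omega(H)\ge0$. A leg which is alone on a boundary
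of a flat subgraph would be a bridge of $G$. Hence a divergent subgraph is either a \emph{disc},
with all legs on one boundary, or it has four $A$-legs, two on each of two boundaries.

\subsection{Counter terms}

For a divergent subgraph $H$, let $\mathcal C(H)$ be the minimal subtraction counter term of the
corresponding commutative graph. We use two standard facts about commutative theories.
\begin{itemize}
\item[(C1)] $\mathcal C(H)$ is a polynomial in the leg momenta and the dimensionful parameters,
homogeneous of the dimension given by power counting. It depends only on the Taylor coefficients of
the weights $f$ at $\alpha=0$. The amplitude of $H$, with all $\alpha$ restricted to a bounded
interval $(0,\tau)$ and with the counter terms of $H$ and its subgraphs included, is holomorphic at
$D=4$ \cite{Speer,BM,Collins}.
\item[(C2)] $SU(N)$ Yang--Mills theory in the Landau gauge is multiplicatively renormalised by
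minimal subtraction, with constants $Z_A,Z_c,Z_g$ \cite{Collins,PS}. In the $U(N)$ theory the
additional $U(1)$ field is free.
\end{itemize}
Define
\begin{equation}\label{R}
\mathcal R(G)=\sum_{\cS}\big(\text{amplitude of $G$ with each $H\in\cS$ replaced by }
\mathcal C(H)\big)\,,
\end{equation}
where $\cS$ runs over all families of vertex-disjoint divergent subgraphs, including the empty one.
The phases of the boundaries are kept. The contracted graph $G/\cS$ again has no bridge.
Topological notions for its subgraphs refer to their preimages in $G$.

\begin{lemma}\label{lem:ct}
The sum of $\mathcal R(G)$ over all graphs is the perturbation series of the action with the bare
quantities \eqref{bare}.
\end{lemma}

\begin{proof}
We must sum $\mathcal C(H)$ over all $H$ with given legs and boundary structure. The parameters $a$
and $\kappa$ have dimension four, so they cannot occur in $\mathcal C(H)$. Each internal $M$-end
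uses up two units of $\omega(H)$. It can therefore occur only if the legs are $AA$, and then only
once.

Consider this case together with the case of legs $MA$. In both, $H$ contains exactly one vertex
$S_3$. A graph with two legs has an even number of trivalent vertices, so $H$ has an odd number of
cubic Yang--Mills and ghost vertices. Reversing the cyclic order at all vertices changes the sign
of each of these, and leaves $S_3$ and the quartic vertex unchanged. These counter terms therefore
cancel between mirror images.

The remaining subgraphs with $M$-legs are discs with legs $MAA$ or $MM$. Their counter terms are
constant tensors built from $\delta$ alone, since $\theta$ does not enter their lines at
$a=\kappa=0$. They give the four structures appearing in \eqref{div}, with coefficients depending
only on $g$ and $D$. This is the renormalisation of $m$ and $K$ in \eqref{bare}.

All other counter terms are those of ribbon graphs of commutative $U(N)$ Yang--Mills theory. At $L$
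loops, the discs give the coefficient of $N^L$ times a single trace. By (C2), this is the planar
multiplicative counter term. The 't~Hooft coupling is $2g^2$ in the usual normalisation
$\tr T^aT^b=\frac12\delta^{ab}$. The subgraphs with two boundaries give the coefficient of
$N^{L-1}\tr AA\,\tr AA$. By (C2) the only quartic counter term is $\tr[A_\mu,A_\nu]^2$, and for
large $N$ the traces are linearly independent. So this coefficient vanishes. The cancellation
carries over to \eqref{R}, because the phase and the flatness of an insertion depend only on its
boundary structure and on the surrounding graph.
\end{proof}

It remains to show that each $\mathcal R(G)$ is holomorphic at $D=4$.

\subsection{Running vertices}

Fix the Schwinger parameters; ties have measure zero. For a \emph{level} $\tau>0$, let $G_\tau$ be
the set of lines with $\alpha_e\le\tau$. Its \emph{components} are the connected sets of lines left
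after deleting its bridges. A subgraph is \emph{high} if it is a component for some $\tau<1$. Any
two high subgraphs are nested or vertex-disjoint.

Among the levels below $1$, a high subgraph $H$ is a component exactly in an interval
$\alpha_H\le\tau<\tau_H$, where $\alpha_H=\max_{e\in H}\alpha_e$ and $\tau_H\le1$. For a vertex
$v$, let $\tau_v$ be the smaller of $1$ and the first level at which $v$ lies on a cycle.

For divergent $H$, let $T_H$ replace the commutative amplitude of $H$ by its Taylor polynomial of
order $\omega(H)$ in the leg momenta. The explicit factors of the legs and the phase are not
expanded. Define the \emph{running vertex} $V_H(\tau)$ by applying $T_H$ to the subtracted
amplitude described in (C1).

\begin{lemma}\label{lem:eff}
For $\operatorname{Re}D<2$, and with the cutoff $\Lambda$,
\begin{equation}\label{eff}
\mathcal R(G)=\sum_{\cS}\int\prod_{e\in G/\cS}f_e\,\frac{d\alpha_e}{\alpha_e}\;
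\prod_{H}(1-T_H)\;\mathcal I_{G/\cS}\,.
\end{equation}
The product runs over the high divergent subgraphs of $G/\cS$. In the momentum integral
$\mathcal I_{G/\cS}$, the vertex $v$ which replaces $H'\in\cS$ is $V_{H'}(\tau_v)$.
\end{lemma}

\begin{proof}
Take a term $G/\cS_0$ of \eqref{R} at fixed $\alpha$. Insert $1=(1-T_H)+T_H$ for its maximal high
divergent subgraphs. Repeat this with the next smaller ones, but only inside those which received
$1-T_H$. Each resulting term has a disjoint family of subgraphs carrying $T_H$, no operator inside
them, and $1-T_H$ on all other high divergent subgraphs. Let $\cS$ consist of the preimages of this
family and of those members of $\cS_0$ which lie in none of them.

The members of the family are all high if and only if each has all its parameters below $\tau_v$,
computed in $G/\cS$. To see this, suppose that a cycle of $G/\cS$ violates the inequality. Lift it,
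and consider the member on it with the largest $\alpha_H$. That member is not a component at level
$\alpha_H$. Conversely, a cycle which leaves a member $H$ at level $\alpha_H$ projects to a cycle
violating the inequality. The same lifting identifies the subgraphs carrying $1-T_H$ with the high
divergent subgraphs of $G/\cS$.

Now fix $\cS$ and the parameters of $G/\cS$, integrate over the remaining parameters, and sum over
$\cS_0$. For each $H'\in\cS$ this produces all terms of $V_{H'}(\tau_v)$. The overall counter term
comes from the case $H'\in\cS_0$.
\end{proof}

\begin{lemma}\label{lem:run}
For each $\eta>0$ there is a disc around $D=4$ in which $V_H(\tau)$ is holomorphic, and in which
the coefficient of a monomial of degree $n$, not counting the explicit factors, is bounded by
$C\tau^{-(\omega(H)-n)/2-\eta}$ for $\tau\le1$. The same bound holds locally uniformly for
$\operatorname{Re}D\le4$, away from a discrete set of real poles.
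\end{lemma}

\begin{proof}
Consider a term of $V_H(\tau)$ with $L'$ uncontracted loops and $j$ internal $M$-ends, and rescale
$\alpha\to\tau\alpha$. The coefficient becomes
\[
\tau^{-(\omega(H)-n)/2+j+L'(4-D)/2}
\]
times the same coefficient at $\tau=1$, with $(a,\kappa)$ replaced by $\tau^2(a,\kappa)$. In each
Hepp sector the latter is a Mellin transform of a smooth function which depends smoothly on
$\tau^2\in[0,1]$. It is therefore meromorphic in $D$ with fixed real poles, and bounded uniformly
in $\tau$ away from them. This proves the last statement, and also the bound on a small circle
around $D=4$. By (C1) the sum of all terms is holomorphic inside the circle, so the maximum
principle gives the bound there.
\end{proof}

\subsection{The Gaussian integral}

Fix a term of \eqref{eff}, and write $G$ for $G/\cS$. Put $\alpha_{\max}=\max_e\alpha_e\ge1$ and
$\alpha_{\min}=\min(1,\min_e\alpha_e)$.

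Choose a spanning tree by admitting lines in the order of increasing $\alpha$. The remaining lines,
the chords, carry the loop momenta $q_i$. Then $k_e=\sum_in_{ei}q_i$, where $n_{ei}\ne0$ implies
$\alpha_i\ge\alpha_e$. The chords in $G_\tau$ give a basis of its cycles. The \emph{size} of a
linear form $\sum\xi_iq_i$ is $\max_i|\xi_i|\alpha_i^{-1/2}$. If $s_e$ is the size of $k_e$, then
\begin{equation}\label{size}
s_e\le\alpha_e^{-1/2}\,,\qquad s_e\ge\tau^{-1/2}\iff e\text{ lies on a cycle of }G_\tau\,.
\end{equation}

In the variables $\alpha_i^{1/2}q_i$, the matrix of the Gaussian is
\begin{equation}
W=E+\hat\Omega\,,\qquad\hat\Omega_{ij}=\frac{\Omega_{ij}}{\sqrt{\alpha_i\alpha_j}}\,,\qquad
\|E\|\le C\,,\qquad\tfrac12(E+E^\dagger)\ge1\,.
\end{equation}
Here $E$ comes from the propagators, and the last inequality from the chords alone. Since
$\hat\Omega$ is anti-Hermitian, $\|W^{-1}\|\le1$. Then $(1+\hat\Omega)W^{-1}=1+(1-E)W^{-1}$ is
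bounded, and so
\begin{equation}
|\det W|\ge c\,\Delta\,,\qquad\Delta=\det(1+\hat\Omega)\ge1\,.
\end{equation}
In every Wick contraction a momentum factor can thus be replaced by its size, up to a constant. The
external momenta have size at most $1$, so $\re^{\ri\sum p_jx_j}$ contributes only bounded factors
for bounded $x_j$.

All momenta at a vertex $v$ have size at most $\tau_v^{-1/2}$. By Lemma~\ref{lem:run}, a running
vertex is then bounded by $C\tau_v^{-\omega_v/2-\eta}$ times its explicit factors. The same holds
for the Yang--Mills vertices and for $S_3$.

At a ghost vertex the two largest sizes agree, say $s_1=s_2\ge s_3$. Only the third line can be a
leg of a high subgraph containing the vertex. We write the vertex as $k_3\wedge k_1$, which is
bounded by $s_1s_3$. If $s_1\ge1$, this equals $\tau_v^{1/2}s_1s_2s_3$. In any case it is at most
the product of the two ghost sizes.

Omitting the powers $\eta$ for the moment, the unsubtracted integrand of \eqref{eff} at $D=4$ is
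therefore bounded by
\begin{equation}\label{base}
C\,\Delta^{-2}\prod_i\alpha_i^{-2}\;\prod_e|f_e|\,s_e^{2r_e}\;
\prod_{v\neq\infty}\tau_v^{-\omega_v/2}\prod_{A\text{-ends}}\max(1,s_e)
\prod_{c\text{-ends}}s_e\,.
\end{equation}
We improve this bound in three ways, which can be used simultaneously.

\begin{lemma}\label{lem:gain}
\begin{enumerate}
\item[(i)] Each operator $1-T_H$ supplies a factor $(\alpha_H/\tau_H)^{(\omega(H)+1)/2}$.
\item[(ii)] Each $A$-end which is the only leg on a boundary of a high subgraph supplies a factor
$\alpha_H^{1/2}$, where $H$ is the smallest such subgraph.
\item[(iii)] Let $\operatorname{gen}(\tau)$ be the total genus of the components of $G_\tau$, and
let $H$ be any high subgraph which is not flat. Then
\[
\Delta\ge c\exp\int_0^12\operatorname{gen}(\tau)\,\frac{d\tau}\tau\,,\qquad
\Delta\ge\frac c{\alpha_H\,\alpha_{\max}}\,.
\]
\end{enumerate}
\end{lemma}

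\begin{proof}
(i) In the lines and vertices of each high divergent $H$, multiply the $q_i$ with $i\notin H$ by a
parameter $t_H\in[0,1]$. Leave the phase and the explicit factors of the legs of $H$ unchanged.
Then
\[
1-T_H=\int_0^1dt_H\,\frac{(1-t_H)^{\omega(H)}}{\omega(H)!}\;\partial_{t_H}^{\,\omega(H)+1}\,.
\]
The chord momenta are unaffected and no size increases, so all previous bounds hold uniformly in
the $t_H$.

A derivative acts either on a momentum factor belonging to $H$ or on the Gaussian. In the second
case it brings down a product of two factors $\alpha_e^{1/2}k_e$ with $e\in H$, one of them
differentiated. Before differentiation each of these is bounded by a constant. In both cases the
momentum concerned has so far been estimated by a number not smaller than $\alpha_H^{-1/2}$. After
differentiation it contains only chords outside $H$ whose cycles meet $H$, so its size is at most
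$\tau_H^{-1/2}$.

If the same factor is differentiated for $H_1\subset\dots\subset H_n$, we gain
\[
\Big(\frac{\alpha_{H_1}}{\tau_{H_n}}\Big)^{1/2}\le
\prod_j\Big(\frac{\alpha_{H_j}}{\tau_{H_j}}\Big)^{1/2}\,,
\]
since $\tau_{H_j}\le\alpha_{H_{j+1}}$. Each of the $\omega(H)+1$ derivatives therefore gains
$(\alpha_H/\tau_H)^{1/2}$.

(ii) Let $e$ be the line of this $A$-end, and $z$ the boundary cycle. Since $e$ is not a bridge,
$H$ is not flat. Any high subgraph containing $e$ contains $H$, so it is not flat either. The
explicit factor $k_e$ is therefore not touched by the operations in (i).

By (T2), $k_e=\pm\frac2\epsilon\,\Omega(z,\cdot)$. In the rescaled variables this form is
proportional to $\hat\Omega\hat z$, where $\hat z_i=\alpha_i^{1/2}z_i$ has norm at most
$C\alpha_H^{1/2}$. The matrices
\[
W^{-1}\hat\Omega=1-W^{-1}E\,,\qquad\hat\Omega W^{-1}=1-EW^{-1}\,,\qquad
\hat\Omega W^{-1}\hat\Omega-\hat\Omega=EW^{-1}E-E
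\]
are bounded. The first two show that, in a contraction with an ordinary factor, $k_e$ counts as
$\alpha_H^{1/2}$. The third shows the same for a contraction with a second factor of this kind,
belonging to $e'$, $z'$ and $H'$, provided that $\Omega(z,z')=0$.

By (T2), $\Omega(z,z')$ is proportional both to the coefficient of $e$ in $z'$ and to that of $e'$
in $z$. If it were non-zero, then $e\in H'$ and $e'\in H$. Each of $H$, $H'$ would then properly
contain the other, which is impossible. So $\max(1,s_e)$ in \eqref{base} may be replaced by
$\alpha_H^{1/2}$, which implies the claim.

(iii) Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $\hat\Omega$. The non-zero ones
come in equal pairs, and $\Delta=\prod_j(1+\sigma_j^2)^{1/2}$. The form $\Omega$ vanishes between
vertex-disjoint subgraphs. By (T1), its block on the chords of $G_\tau$ thus has rank
$2\operatorname{gen}(\tau)$. Only finitely many such blocks can occur. Hence the corresponding block
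of $\hat\Omega$, and with it $\hat\Omega$ itself, has at least $2\operatorname{gen}(\tau)$ singular
values larger than $c/\tau$. Using each of them at the first level where it is guaranteed gives the
first inequality.

If $H$ is not flat, then $\Omega_{ij}\ne0$ for some chord $i\in H$ and some chord $j$. Therefore
$\Delta\ge\sigma_1^2\ge\hat\Omega_{ij}^2\ge c/(\alpha_H\alpha_{\max})$.
\end{proof}

Part (ii) is the place where the IR damping enters. The numerator of \eqref{prop} supplies one
momentum at each $A$-end, and this removes one power of UV divergence from a non-planar subgraph.

\subsection{Convergence}

Apply the two inequalities of Lemma~\ref{lem:gain}(iii) to one factor $\Delta^{-1}$ each. In the
second, take the non-flat high subgraph with the smallest $\alpha_H$, or use $\Delta\ge1$ if there
is none. The improved bound \eqref{base} is then a product of powers, and we write it as
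\begin{equation}
C\exp\int_0^\infty\nu(\tau)\,\frac{d\tau}{2\tau}\,.
\end{equation}
A factor $x^n$ contributes $n$ to $\nu(\tau)$ for $x^{-2}\le\tau<1$, and $-n$ for
$1<\tau<x^{-2}$.

\paragraph{IR levels.}
Let $1<\tau<\alpha_{\max}$. A gauge line with $\alpha_e>\tau$ contributes $2r_e$ through its weight
and $-2r_e$ through its numerator. A ghost line with $\alpha_e>\tau$ contributes $2$ through its
weight and $-2$ through its ends. The line with the largest parameter is a chord, because $G$ has
no bridge, and this contributes $-4$. The second determinant bound contributes at most $2$, and no
other contribution is positive. Hence $\nu(\tau)\le-2$. For $\tau>\alpha_{\max}$ we have
$\nu(\tau)\le0$.

\paragraph{UV levels.}
Let $\alpha_{\min}<\tau<1$. By \eqref{weights} and \eqref{size}, each bridge of $G_\tau$
contributes at most $-2$.

Now let $H$ be a component, and assign to line ends the numbers $d_A=1$ and $d_c=d_M=2$. A line of
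$H$, with its explicit factors, contributes $-2$, $-3$, $-4$ or $0$ if its type is $AA$, $AM$, $MM$
or $cc$. In each case this is at most $d+d'-4$, where $d$ and $d'$ belong to its two ends. A vertex
contributes $\omega_v=4-\sum d$, and a loop contributes $4$. By Euler's formula the sum is at most
$\omega(H)$. There are four cases.
\begin{enumerate}
\item If $\omega(H)<0$, the contribution of $H$ is at most $-1$.
\item If $H$ is divergent, Lemma~\ref{lem:gain}(i) lowers it to at most $-1$.
\item If $H$ has positive genus, the first determinant bound lowers it to at most
$\omega(H)-4\le-2$.
\item Otherwise $H$ has genus zero and is not flat, so it has legs on at least two boundaries. If
$\omega(H)=2$, its legs are $AA$ and each is alone on its boundary. If $\omega(H)=1$, its legs are
$AAA$ or $AM$, and some $A$-leg is alone. Thus Lemma~\ref{lem:gain}(ii) lowers the contribution to
at most $0$.
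\end{enumerate}
Different components use different line ends in the last case. Whenever that case occurs, the
second determinant bound adds $-2$ to $\nu(\tau)$. Since $G_\tau$ is not empty, we conclude that
$\nu(\tau)\le-1$. For $\tau<\alpha_{\min}$ we have $\nu(\tau)=0$.

\paragraph{End of the proof.}
The integrand of \eqref{eff} is thus bounded by $C\alpha_{\min}^{1/2}\alpha_{\max}^{-1}$, up to the
omitted powers $\eta$. If $L$ is the number of chords, the full Gaussian determinant
$\det W\prod_i\alpha_i$ lies in modulus between $c\,\alpha_{\min}^L$ and $C\alpha_{\max}^L$. In a
small disc around $D=4$, the change of its exponent and the powers $\eta$ of Lemma~\ref{lem:run}
therefore cost at most $(\alpha_{\max}/\alpha_{\min})^{1/4}$. The resulting bound
\begin{equation}\label{final}
C\,\alpha_{\min}^{1/4}\,\alpha_{\max}^{-3/4}
\end{equation}
is integrable with respect to $\prod_ed\alpha_e/\alpha_e$.

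With the cutoff $\Lambda$ the determinant is bounded above, so lowering $\operatorname{Re}D$ only
improves the estimate. For $\operatorname{Re}D<2$, a component with $L_H\ge1$ loops contributes at
most $\omega(H)-(4-\operatorname{Re}D)L_H<0$ even without subtractions. This justifies the
rearrangement in Lemma~\ref{lem:eff}. The right hand side of \eqref{eff} then provides the analytic
continuation of $\mathcal R(G)$ to the disc around $D=4$. The same argument without counter terms
continues the unrenormalised amplitudes to the punctured disc.

By \eqref{final} and dominated convergence, the limit $\Lambda\to\infty$ of $\mathcal R(G)$ exists
and is holomorphic at $D=4$. Together with Lemma~\ref{lem:ct}, this proves part (a) and completes
the proof of the Theorem.\qed

\subsection{The repaired model and its $\beta$-functions}

By part (b), the smallest renormalisable family containing the BRSW vertex is
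\begin{equation}\label{repaired}
M_{\mu\nu}=\Big[\lambda_1\Big(\frac{\tilde\partial_\mu\tilde\partial_\nu}{\square}
-\frac{\delta_{\mu\nu}}D\Big)+\lambda_2\,\frac{\delta_{\mu\nu}}D\Big]\varphi\,,
\end{equation}
with $\varphi$ as in \eqref{new}. The original model is the line
$\lambda_1=\lambda_2=2g\gamma'^2$. The added term can be written as a BRST variation with the help
of a doublet of sources, in the same way as \eqref{S3} in \cite{W}.

For these kernels $m^{(j)}\cdot m^{(j)}$ is proportional to $\tilde k_\rho\tilde k_\sigma/k^4$.
Hence $a_0Z_A=a$ to all orders, while $\kappa$ is also renormalised additively. We combine
\eqref{Z1} with the standard values $Z_A=1+\frac{13}3g^2I$ and $Z_g=1-\frac{11}3g^2I$. With
$h=g^2/16\pi^2$, the $\mu$-independence of \eqref{bare} gives at one loop
\begin{equation}\label{beta}
\begin{gathered}
\beta_g=-\tfrac{22}3h\,g\,,\qquad\beta_{\lambda_1}=-\tfrac{27}2h\,\lambda_1\,,\qquad
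\beta_{\lambda_2}=-\tfrac{29}2h\,\lambda_2\,,\\
\beta_a=-\tfrac{26}3h\,a\,,\qquad
\beta_\kappa=-\tfrac{26}3h\,\kappa+\frac{7\lambda_1^2+3\lambda_2^2}{128\pi^2}\,.
\end{gathered}
\end{equation}
The first coefficient, $\beta_g=-11g^3/24\pi^2$, agrees with \cite{MSR} and differs from the value
$-7g^3/12\pi^2$ given in \cite{W}. By part (a), $\beta_g$ is the planar Yang--Mills
$\beta$-function to all orders. At one loop $\lambda_2/\lambda_1\propto g^{3/22}$. The flow thus
leaves the BRSW line, and in the UV it approaches the traceless kernel.

\section{Concluding remarks}\label{sec:end}

The cubic term which was added to the BRSW action to absorb an IR singularity makes the model
non-renormalisable, because its trace and traceless parts have different anomalous dimensions.
There are two minimal repairs. One may add the term $\varphi\star A_\mu\star A_\mu$ with an
independent coupling. Or one may replace the BRSW kernel by its traceless part, which keeps the
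number of parameters unchanged. Both models are renormalisable to all orders. The non-planar
singularities are not absorbed in the action, but the damped propagator makes them integrable.

Our results concern formal power series, in the Landau gauge and for $\theta^2=-1$. At the physical
values of the sources the soft terms break BRST symmetry, and we make no claim about gauge
independence or unitarity. The singularity \eqref{logpole} is negative, so for $m\neq0$ the
one-loop term overcomes $K$ at sufficiently small momenta. Whether this survives resummation is an
open question.

\end{document}
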